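\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{The Exact Efficiency--Bandwidth Limit of Cavity-Enhanced Atomic Frequency Comb Quantum Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atomic frequency comb (AFC) memories in impedance-matched cavities have reached 90\% efficiency, but only for narrowband light, because the atoms around the comb make the cavity strongly dispersive. Existing models compute this effect for a given comb. We determine the best that any comb can do. For combs with many teeth, prepared with bounded optical depth in a spectral pit, we find the exact largest bandwidth over which a prescribed efficiency above $4/e^2\approx54\%$ can be guaranteed, together with the unique envelope that attains it. The solution is a conformal map. It includes dispersion, tooth dephasing, cavity loss and the round-trip time, and it needs no high-finesse approximation. For plain hole burning in a short cavity it reduces to a capacitance formula. The efficiency lost to dispersion then falls exponentially with the ratio of pit width to bandwidth, and the optimal bandwidth of a lossless cavity exceeds that of uniform combs by an unbounded factor as the efficiency approaches one.
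\end{abstract}

\maketitle

\section{Introduction}
Quantum repeaters need memories that are efficient and that hold many temporal modes \cite{sangouard}. The AFC protocol \cite{afc} provides the second property. A periodic absorption profile re-emits the input as an echo, and the number of stored modes is set by the product of storage time and bandwidth. High efficiency is obtained by placing the comb in an impedance-matched cavity \cite{as,mag}.

Experiments with this arrangement have progressed from 56\% \cite{sabooni} and 62\% \cite{duranti} to 80.3\% \cite{meng}, and recently to 90.1\% \cite{sun} and 90.2\% \cite{liu}. Both of the latest experiments identify dispersion as a main limitation. Efficient rephasing requires narrow teeth, so the mean absorption of the comb lies far below that of the surrounding line. The resulting spectral pit slows the light and narrows the cavity resonance. In Ref.~\cite{liu} this lowered the efficiency to 77.5\% for the shorter pulses of a time-bin qubit.

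Taherizadegan \emph{et al.} \cite{source} built dispersion into the cavity response through the Kramers--Kronig relations and computed the efficiency of a given comb numerically. Closed formulas exist for narrowband pulses \cite{as,jobez,sayem}. Square teeth are known to be optimal for an infinite periodic comb without a cavity \cite{bonarota,zang}. Dispersion can be reduced by modifying the absorption profile \cite{mlg,meng,liu} or by adding a Raman medium \cite{zero}, but these works do not establish how far one can go.

The closest fundamental result is due to Churilov \cite{churilov}. He proved that the Bode--Fano bound \cite{fano} on reflection is sharp for a single-mode resonator coupled to an arbitrary passive ensemble. That result concerns absorption, and its extremal spectrum contains infinitely high lines. In a crystal the optical depth is bounded, the absorption outside the pit is fixed, and the same atoms must both match the cavity and rephase.

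Here we solve the storage-and-recall problem under these constraints, for the Fabry--Perot response of Ref.~\cite{source}. Section \ref{sec:theory} derives the echo in closed form and turns the design problem into a geometric one. Section \ref{sec:results} constructs the optimal comb, proves its optimality and gives explicit formulas. Section \ref{sec:comparison} compares it with other profiles, and section \ref{sec:conclusion} concludes.

\section{Theoretical model for a dispersive cavity with a general comb}
\label{sec:theory}
Let $\omega$ be the angular detuning from the center of the window $|\omega|<W$ that can be optically pumped. Inside the window the single-pass optical depth is any measurable function with $0\le d(\omega)\le D$. Outside it has a fixed value $D_b\in[0,D]$. Plain hole burning gives $D=D_b$, while $D>D_b$ describes teeth enhanced by repumping. We neglect the homogeneous linewidth.

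The reflected amplitude is \cite{source}
\begin{equation}
r(Z)=\frac{-e^{-\kappa}+e^{-\ell-Z}}{1-e^{-\kappa-\ell-Z}},\qquad Z=d+i\Phi ,
\label{r}
\end{equation}
where $\Phi$ is the round-trip phase and $R_1=e^{-2\kappa}\in(0,1)$ is the reflectivity of the input mirror. The constant $\ell\ge0$ collects the loss at the back mirror and any unremovable absorption. Near the optical carrier, the Kramers--Kronig relations state that $Z$ is the boundary value at $s=i\omega$ of
\begin{equation}
Z(s)=i\varphi+\tau s+D_b+\frac1\pi\int_{-W}^{W}\frac{d(\omega')-D_b}{s-i\omega'}\,d\omega' .
\label{kk}
\end{equation}
Here $\tau\ge0$ is the round-trip time without the atoms, and $\varphi$ sets the cavity detuning. In the half-plane $\re s>0$ this function is analytic and $\re Z\ge0$.

We work in the multimode limit, in which the storage time $T$ tends to infinity at fixed bandwidth. A \emph{comb} with envelope $\bar d(\omega)$ is a family of profiles $d_T$ such that
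\begin{equation}
\begin{gathered}
\int_{|t|<2T/3}|e_T(t)|^2dt\to0,\\
e_T(t)=\frac1\pi\int_{-W}^{W}(d_T-\bar d)\,e^{i\omega t}d\omega .
\end{gathered}
\label{comb}
\end{equation}
In words, the fine structure does not rephase early. It follows that $d_T\to\bar d$ weakly. We write $d_1(\omega)$ for the weak limit of $(d_T-\bar d)e^{i\omega T}$, passing to a subsequence if necessary.

Every finite sum $\bar d+\sum_{n\ne0}d_n(\omega)e^{-in\omega T}$ with bounded coefficients satisfies \eqref{comb}, because its $n$th term adds to $e_T$ a fixed square-integrable signal shifted to $t=nT$. The condition survives approximation in mean square. The teeth may therefore have any shape, and their height, width and position may vary across the window.

To find the echo, let $\bar Z$ be \eqref{kk} evaluated with $\bar d$. The full function is $Z_T=\bar Z+E$, with $E(s)=\int_0^\infty e_T(t)e^{-st}dt$. Taylor's formula gives the identity
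\begin{equation}
r(Z_T)=r(\bar Z)+r'(\bar Z)E+QE^2 ,
\label{taylor}
\end{equation}
where $Q=\int_0^1(1-v)\,r''(\bar Z+vE)\,dv$. Since $\re(\bar Z+vE)\ge0$, the function $Q$ is analytic and bounded uniformly in $T$.

Multiply \eqref{taylor} by $e^{i\omega T}$ and integrate against a smooth test function. The first term vanishes in the limit by the Riemann--Lebesgue lemma. By \eqref{comb}, $E$ is within $o(1)$ in $L^2$ of the transform of a signal of bounded energy that starts at $2T/3$. Hence $QE^2$ is within $o(1)$ in $L^1$ of the transform of a uniformly bounded signal that starts at $4T/3$, and this term vanishes too. Finally, $E-2(d_T-\bar d)$ is the transform of a signal of bounded energy supported on $t<0$, so $Ee^{i\omega T}\to2d_1$ weakly. Thus $r(Z_T)e^{i\omega T}$ tends weakly to the echo transfer function
\begin{equation}
a(\omega)=2d_1r'(\bar Z)=-\frac{d_1(\omega)\sinh\kappa}{\sinh^2[(\kappa+\ell+\bar Z(i\omega))/2]} .
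\label{echo}
\end{equation}

For an input with normalized spectrum $f$, the energy in a gate around $t=T$ tends to $\int|af|^2d\omega$ when first $T$ and then the gate length become large. Equation \eqref{echo} is the many-tooth form of the efficiency computed numerically in Ref.~\cite{source}, at any detuning. For constant real $\bar Z$ it gives the narrowband result of Ref.~\cite{as}.

We say that a comb \emph{guarantees} the efficiency $\eta$ on the band $|\omega|<B$ if it recalls every pulse in this band with efficiency at least $\eta$. Equivalently, $|a|^2\ge\eta$ almost everywhere on the band. We seek the largest such $B\le W$ over all combs and all $\varphi$, denoted $B_{\max}(\eta)$.

The tooth shape can be optimized at each frequency separately, by a local version of the square-tooth argument \cite{bonarota,zang}. For $0\le\vartheta\le\pi$ and real $\alpha$, the product of $d_T$ and $\cos(\omega T-\alpha)-\cos\vartheta$ is at most $D$ times the positive part of the second factor. Taking weak limits gives
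\begin{equation*}
\re(e^{-i\alpha}d_1)-\bar d\cos\vartheta\le\frac D\pi(\sin\vartheta-\vartheta\cos\vartheta).
\end{equation*}
By continuity in $\alpha$ and $\vartheta$, this holds for all of them outside one null set of frequencies. Choosing $\vartheta=\pi\bar d/D$ and $\alpha=\arg d_1$ yields
\begin{equation}
2|d_1|\le g(\bar d),\qquad g(x)=\frac{2D}{\pi}\sin\frac{\pi x}{D}.
\label{tooth}
\end{equation}
Equality holds, with $\arg d_1=\alpha(\omega)$, for the square teeth
\begin{equation}
d_T(\omega)=\begin{cases}D,&\cos[\omega T-\alpha(\omega)]>\cos[\pi\bar d(\omega)/D],\\0,&\text{otherwise}.\end{cases}
\label{square}
\end{equation}
We use \eqref{square} only with $\bar d$ and $\alpha$ continuous almost everywhere. Approximating them by step functions and truncating the Fourier series on each step shows that it is a comb. We choose $\alpha$ so that $a\ge0$. The echo then has no phase distortion, and its squared overlap with the delayed input is also at least $\eta$.

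Writing $Z=x+iy$, equations \eqref{echo} and \eqref{tooth} give the attainable bound $|a|\le A(\bar Z)$, where
\begin{equation}
A(Z)=\frac{g(x)\sinh\kappa}{\cosh(\kappa+\ell+x)-\cos y}
\label{A}
\end{equation}
on the strip $\mathcal S=\{0<x<D\}$. Its maximum defines the narrowband efficiency $\eta_0=\max A^2$. From now on $4/e^2<\eta<\eta_0$, the range that lies beyond forward recall without a cavity.

If $\cos y\le0$, then $A\le2xe^{-x}\le2/e$. The set where $A^2\ge\eta$ therefore consists of the translates by $2\pi i\mathbb Z$ of
\begin{equation}
\begin{split}
K=\{Z\in\mathcal S:\ &|y|<\pi/2,\ \cosh(\kappa+\ell+x)\\
&-\cos y-g(x)\sinh\kappa/\sqrt\eta\le0\}.
\end{split}
\label{K}
\end{equation}
The function in \eqref{K} has a positive definite Hessian and a negative minimum. So $K$ is a compact, strictly convex region with analytic boundary, symmetric about the real axis. It meets that axis in an interval $[x_-,x_+]\subset(0,D)$.

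A comb cannot use several translates of $K$, that is, several cavity resonances. Indeed, if it guarantees $\eta$, then $\re e^{-\bar Z}\ge\delta$ on the band for some $\delta>0$. The Poisson formula gives $\re e^{-\bar Z}\ge\delta h-(1-h)$, where $h(s)$ is the harmonic measure of the band. Hence $\cos(\im\bar Z)>0$ on the connected region $h>1/(1+\delta)$, which borders the whole band. After shifting $\varphi$ by a multiple of $2\pi$, we obtain
\begin{equation}
\bar Z(i\omega)\in K\quad\text{for almost every }|\omega|<B .
\label{target}
\end{equation}
It remains to find the widest band on which a function of the form \eqref{kk} can stay in $K$.

\section{Results and Discussion}
\label{sec:results}
Our main result is the following. \emph{Suppose that the comb lies in a pit, meaning $D_b>x_+$, and let $\tau\ge0$ be arbitrary. Then $B_{\max}(\eta)$ equals the number $B_*$ constructed below. It is attained by the square teeth \eqref{square} with envelope $d_*=\re Z_*(i\omega)$, and by no other envelope.}

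For $\tau=0$ the result also holds when $D_b<x_-$. In the remaining case with $\tau=0$, namely $x_-\le D_b\le x_+$, the constant $\bar Z=D_b$ gives $B_{\max}=W$. We construct $Z_*$ in sections \ref{sec:map} and \ref{sec:tau}, prove optimality in section \ref{sec:proof}, and evaluate the limit in section \ref{sec:closed}.

\subsection{Optimal comb in a short cavity}
\label{sec:map}
Let $\tau=0$ and $D_b\notin[x_-,x_+]$. The region $\mathcal S\setminus K$ is conformally equivalent to an annulus $e^{-\lambda}<|w|<1$. Substituting $w=e^{-\lambda\xi}$ unwinds the annulus and gives a periodic covering map
\begin{equation*}
\psi:\Sigma=\{0<\re\xi<1\}\to\mathcal S\setminus K .
\end{equation*}
It sends the line $\re\xi=1$ to $\partial K$ and the line $\re\xi=0$ to the edges of $\mathcal S$.

The line $x=D_b$ cuts off a substrip of $\mathcal S$ that does not contain $K$. This substrip is simply connected, so its preimage under $\psi$ consists of disjoint bounded copies. Remove one copy from $\Sigma$, together with its edge $\mathcal L$ lying over $x=D_b$, and call the rest $\Omega$. If $D_b$ is $0$ or $D$, nothing is removed, and $\mathcal L$ is one copy of the line $x=D_b$ in $\partial\Sigma$.

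The domain $\Omega$ is a quadrilateral, with opposite sides $\re\xi=1$ and $\mathcal L$. By the Riemann mapping theorem, there is exactly one $B_*\in(0,W)$ for which a conformal map $\chi$ of $\re s>0$ onto $\Omega$ sends $|\omega|<B_*$ to the first side and $|\omega|>W$ to the second. Mapping the half-plane onto a rectangle gives
\begin{equation}
B_*=kW,\qquad \frac{2\mathbf K(k)}{\mathbf K(\sqrt{1-k^2})}=\mathcal G .
\label{elliptic}
\end{equation}
Here $\mathbf K$ is the complete elliptic integral of the first kind. The number $\mathcal G$ is the conductance between these two sides of a sheet $\Omega$ of unit conductivity.

Set $Z_*=\psi\circ\chi$. Its real part is harmonic, lies between $0$ and $D$, and equals $D_b$ for $|\omega|>W$. By the Poisson formula, $Z_*$ has the form \eqref{kk} with an admissible envelope $d_*$. On the band, $Z_*$ runs along $\partial K$, so the efficiency is exactly $\eta$ at every frequency.

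In the gaps $B_*<|\omega|<W$, the envelope alternates between $0$ and $D$. These solid absorption lines give no echo and only shape the dispersion. They accumulate at the band edges, as do the infinitely high lines of Ref.~\cite{churilov}. Omitting those within a distance $\delta$ of the edges changes $Z_*$ by $O(\delta)$ on any fixed smaller band, so finitely many lines come arbitrarily close to the optimum.

\subsection{Optimal comb with a finite round-trip time}
\label{sec:tau}
Now let $D_b>x_+$ and fix $Y>0$. Attach the half-plane $x>D_b$ to $\Omega$ along the part $|y|<Y$ of $\mathcal L$. The result is a simply connected surface $X_Y$, on which $Z$ is a local coordinate. It is symmetric under complex conjugation.

Map $\re s>0$ conformally and symmetrically onto $X_Y$. We require that $s=\infty$ goes to the point at infinity of the attached half-plane, and that $\pm iW$ go to the ends of $\mathcal L$ as seen from $\Omega$. The ends of $\Sigma$ then correspond to two points $\pm iB_*$, which defines $B_*$. The tips $D_b\pm iY$ correspond to points $\pm i\omega_c$ with $\omega_c>W$.

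Let $Z_*(s)$ be the value of $Z$ at the image of $s$. Schwarz reflection at infinity gives $Z_*=\tau s+D_b+O(1/s)$ for some $\tau=\tau(Y)>0$. Hence $\re(Z_*-\tau s)$ is bounded, and $Z_*$ has the form \eqref{kk} with $\varphi=0$. As before, it runs along $\partial K$ on the band, and its real part is $0$ or $D$ in the gaps.

We check that every $\tau>0$ occurs. Invert $Z_*$ on the attached half-plane and reflect across the rays $|y|>Y$. This gives a one-to-one analytic map from the exterior of a segment of length $2Y$ into the exterior of $[-iW,iW]$, with derivative $1/\tau$ at infinity. The Schwarz lemma then gives $\tau W\le Y$. On the other hand, \eqref{kk} gives $Y\le\im Z_*(2iW)\le2\tau W+D$. So $\tau\to0$ as $Y\to0$, and $\tau\to\infty$ as $Y\to\infty$.

It remains to show that $\tau(Y)$ is continuous. A small deformation supported near the two tips maps $X_Y$ onto $X_{Y'}$, with dilatation tending to one as $Y'\to Y$. The induced self-maps of the $s$ half-plane fix $\pm iW$ and $\infty$. They tend to the identity by compactness of normalized quasiconformal maps \cite{ahlfors}. They are conformal in a fixed neighborhood of infinity, so their derivatives there, $\tau(Y)/\tau(Y')$, tend to one.

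\subsection{Proof of optimality}
\label{sec:proof}
We compare $Z_*$ with any competitor through a weighted sum rule. Certificates of this type are standard in optimization over analytic functions \cite{helton}. For $\tau=0$ the weight is
\begin{equation}
G(s)=\frac{1}{(s^2+B_*^2)(s^2+W^2)\,Z_*'(s)} .
\label{G}
\end{equation}
For $\tau>0$ we multiply it by $s^2+\omega_c^2$. Since $Z_*$ is locally conformal, $G$ is analytic for $\re s>0$.

We first show that $|G(s)|\le\mathrm{const}/|1+s|^2$, by examining each type of boundary point.

(i) At a finite point mapped to a regular point of $\partial K$ or of a vertical line, reflection shows that $Z_*'$ is finite and nonzero.

(ii) At $\pm iW$ and at the edges of the absorption lines, $Z_*$ maps a half-neighborhood conformally onto an end of a vertical strip. Straightening this end with an exponential and reflecting shows that $Z_*'$ has a simple pole.

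(iii) Near $\pm iB_*$ we have $Z_*=\psi\circ\chi$, where $\chi$ maps onto an end of $\Sigma$. So $\chi'$ has a simple pole, as in (ii). The function $\psi'$ is periodic, and the arguments of (i) and (ii) show that it has no zero on the closed strip. Hence $|Z_*'|\ge\mathrm{const}/|s\mp iB_*|$.

(iv) For $\tau>0$ the surface has angle $2\pi$ at the tips, so $Z_*'$ has simple zeros at $\pm i\omega_c$. The extra factor in $G$ cancels them.

(v) At infinity, $Z_*'\to\tau$ if $\tau>0$. If $\tau=0$, reflection in the variable $1/s$ shows that $s^2Z_*'$ has a nonzero limit.

Together these prove the bound on $G$. Now let $\bar Z$ belong to any comb that guarantees $\eta$ for $|\omega|<B_*$, so that \eqref{target} holds. The difference $\bar Z-Z_*$ is an imaginary constant plus a function in the Hardy space $H^2$. Therefore $(\bar Z-Z_*)G$ lies in $H^1$, and its integral along the axis vanishes. The real part of this statement is
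\begin{equation}
\int_{-\infty}^{\infty}\re\!\left[\frac{\bar Z-Z_*}{Z_*'}\right]\frac{P(\omega)\,d\omega}{(B_*^2-\omega^2)(W^2-\omega^2)}=0 ,
\label{sumrule}
\end{equation}
where $P=1$ for $\tau=0$ and $P=\omega_c^2-\omega^2$ otherwise. In both cases $P>0$ in the window.

The number $Z_*'(i\omega)$ is the direction in which $Z_*$ moves when $s$ enters the half-plane. Outside the window it is real and $\bar Z-Z_*$ is imaginary, so the integrand is zero.

On the band, $Z_*'$ is an outward normal to $K$. Since $\bar Z\in K$ and $K$ is strictly convex, the real part in \eqref{sumrule} is negative unless $\bar Z=Z_*$. The weight is positive there.

In the gaps, $Z_*'$ is positive where $d_*=0$ and negative where $d_*=D$. The real part equals $(\bar d-d_*)/Z_*'$, which is positive unless $\bar d=d_*$. The weight is negative there.

The integrand is thus nowhere positive, and \eqref{sumrule} forces $\bar d=d_*$ almost everywhere. This proves uniqueness. In the gaps $g(d_*)=0$, so by \eqref{tooth} the comb gives no echo there. No comb can therefore guarantee $\eta$ on a wider band, and $B_{\max}=B_*$.

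\subsection{Memory efficiency in closed form}
\label{sec:closed}
For the rest of the paper we take $D_b=D$ and $\tau=0$. Then $\Omega=\Sigma$, and $\chi(s)=(2/\pi)\arctan(B_*/s)$ up to a vertical shift. This map sends $|\omega|>W$ to a segment of length $(4/\pi)\artanh(B_*/W)$.

The function $u=\re\xi$ is the electrostatic potential in $\mathcal S\setminus K$ that equals one on $K$ and zero on both edges. By the Cauchy--Riemann equations, the length of $\mathcal L$ is the mutual capacitance $C=\int|\partial_xu(D+iy)|\,dy$ between $K$ and the edge $x=D$. Green's identity for $u$ and $x/D$ gives $C=\oint_{\partial K}(x/D)|\nabla u|\,|dZ|$. The total charge on $K$ is $2\pi/\lambda$. Denoting its centroid by $\bar x\in[x_-,x_+]$, we obtain
\begin{equation}
\boxed{\;B_{\max}=W\tanh\frac{\pi C}{4}=W\tanh\frac{\pi^2\bar x}{2D\lambda}\;}
\label{main}
\end{equation}

Consider first a fixed cavity, and let $\epsilon=1-\eta/\eta_0\to0$. By the convexity in \eqref{K}, $A$ has a unique nondegenerate maximum in $K$, at a real point $x_0$. The corresponding comb finesse is $F=D/x_0$. The curvatures of $-\ln A$ there, in the $y$ and $x$ directions, are
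\begin{equation*}
q=\frac1{\cosh(\kappa+\ell+x_0)-1},\qquad p=\frac4{g(x_0)^2}-q .
\end{equation*}
So $K$ is asymptotically an ellipse with semi-axes $\sqrt{\epsilon/p}$ and $\sqrt{\epsilon/q}$.

For a shrinking hole, $e^{-\lambda}$ is asymptotic to its logarithmic capacity divided by the conformal radius of the surrounding domain. Here these are the mean of the semi-axes and $g(x_0)$. Also $\bar x=x_0+O(\sqrt\epsilon)$ and $\lambda\sqrt\epsilon\to0$. Equation \eqref{main} then gives the best efficiency that can be guaranteed as $B/W\to0$:
\begin{equation}
1-\frac{\eta}{\eta_0}\sim\frac{4g(x_0)^2}{(p^{-1/2}+q^{-1/2})^2}\,\exp\!\left(-\frac{\pi^2W}{FB}\right).
\label{exp}
\end{equation}
The prefactor is at most $2$, because $p+q=4/g(x_0)^2$.

Replacing $K$ by a disk in a suitable coordinate gives a fully explicit comb for every $B<W$. Assume $x_c=\kappa+\ell<D$, and put
\begin{equation*}
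\theta=\frac{\pi x_c}{2D},\qquad \lambda_c=\frac{\pi\theta}{\artanh(B/W)} .
\end{equation*}
The function $w=\sin[\pi(Z-x_c)/2D]/\sin[\pi(Z+x_c)/2D]$ maps $\mathcal S$ onto the unit disk, and it maps the edge $x=D$ onto the arc $|\arg w|<2\theta$. Setting $w=\exp[-(2\lambda_c/\pi)\arctan(B/s)]$, which is the Bode--Fano extremal function \cite{fano,churilov}, gives
\begin{equation}
Z_c(s)=\frac{2D}\pi\arctan\!\left[\tan\theta\,\coth\!\left(\frac{\lambda_c}\pi\arctan\frac Bs\right)\right].
\label{explicit}
\end{equation}
For $|\omega|>W$ we have $|w|=1$ and $|\arg w|<2\theta$, so $\re Z_c(i\omega)$ is an admissible envelope. With square teeth it guarantees exactly
\begin{equation}
\eta_c=A(x_1)^2,\quad x_1=\frac{2D}\pi\arctan\!\left(\tan\theta\coth\frac{\lambda_c}2\right).
\label{etac}
\end{equation}

To prove this, put $(Z+x_c)/2=\zeta_1+i\zeta_2$. Using $g(x)=(1-|w|^2)/|dw/dZ|$, we find
\begin{equation*}
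A=(1-|w|^2)\frac{D\sinh\kappa}{\pi\sin2\theta}\,
\frac{\sin^2\frac{\pi\zeta_1}{D}+\sinh^2\frac{\pi\zeta_2}{D}}{\sinh^2\zeta_1+\sin^2\zeta_2}.
\end{equation*}
In the last fraction, the ratio of the first terms is at most $(\pi/D)^2$, and the ratio of the second terms is at least $(\pi/D)^2$. The fraction is therefore at least the first ratio, which decreases with $\zeta_1$. On the band $|w|=e^{-\lambda_c}$. Since $x/D$ is the harmonic measure of the arc, $\zeta_1$ is largest at $w=e^{-\lambda_c}$. This is the point $Z=x_1$, reached at $\omega=0$, and \eqref{etac} follows.

Finally, let $\ell=0$ and optimize the input mirror as well. Write $\eta=1-\varepsilon$, and let $\varepsilon\to0$ at fixed $D$. In this case
\begin{equation}
A=\frac{g(x)}{2\sinh x}(1-|r|^2),\quad
r=\frac{\tanh\frac\kappa2-\tanh\frac Z2}{\tanh\frac\kappa2+\tanh\frac Z2}.
\label{factor}
\end{equation}
The square of the first factor of $A$ is decreasing and equals $1-cx^2+O(x^4)$, with $c=(1+\pi^2/D^2)/3$. On $K$ we thus have $x\le(1+o(1))\sqrt{\varepsilon/c}$ and $|r(x)|\le|r(Z)|\le\sqrt\varepsilon$. By \eqref{factor},
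\begin{equation}
\kappa=O(\sqrt\varepsilon),\qquad Z=\kappa\,[1+O(\sqrt\varepsilon)] .
\label{small}
\end{equation}
So $K$ lies in a disk $|w|\le O(\sqrt\varepsilon)$, and $2\lambda\ge\ln(1/\varepsilon)-O(1)$. Equation \eqref{main} gives the upper bound in
\begin{equation}
\sup_{R_1}\frac{B_{\max}}W\sim\frac{\pi^2}{\ln(1/\varepsilon)}\sqrt{\frac{3\varepsilon}{\pi^2+D^2}} .
\label{law}
\end{equation}

For the lower bound, take the explicit comb with $\kappa=(1-\delta)\sqrt{\varepsilon/c}$ and $e^{-2\lambda_c}=\delta\varepsilon/2$, where $0<\delta<1$. Equations \eqref{etac} and \eqref{factor} give $1-\eta_c=[(1-\delta)^2+\delta+o(1)]\,\varepsilon<\varepsilon$. Its ratio $B/W$ is asymptotically $1-\delta$ times the right side of \eqref{law}. Letting $\delta\to0$ proves \eqref{law} and shows that \eqref{explicit} is asymptotically optimal.

\section{Comparison to uniform combs and to arbitrary profiles}
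\label{sec:comparison}
The usual design is a uniform comb, with constant mean depth $x$ for $|\omega|<b$ in an otherwise empty window, where $B\le b\le W$. Equation \eqref{kk} gives its phase on the band,
\begin{equation}
y(\omega)=\varphi+\frac2\pi\left[D\artanh\frac\omega W-x\artanh\frac\omega b\right].
\label{uniform}
\end{equation}
The dispersion of the comb opposes that of the pit (compare Refs.~\cite{mlg,meng}). A suitable $b$ cancels the linear term, but the cubic term remains.

Let $\ell=0$, $\beta=B/W$ and $\gamma=B/b$. If this comb guarantees $1-\varepsilon$ with any mirror, then \eqref{small} requires $x=O(\sqrt\varepsilon)$ and
\begin{equation*}
H(v)=\frac Dx\artanh(\beta v)-\artanh(\gamma v)=O(\sqrt\varepsilon)
\end{equation*}
for $0\le v<1$. At $v=1/2$ this gives $\beta=O(x\gamma+x\sqrt\varepsilon)$. It follows that $2H(1/4)-H(1/2)\ge\gamma^3/32-O(\varepsilon)$, so $\gamma=O(\varepsilon^{1/6})$. Hence
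\begin{equation}
B/W=O(\varepsilon^{2/3})
\end{equation}
for every uniform comb. If the comb fills the window, then $\gamma=\beta$ and $B/W=O(\varepsilon)$. The optimum \eqref{law} exceeds both by an unbounded factor.

As an illustration, we insert the nominal values of Ref.~\cite{liu} into these formulas: $D=4$, a 16 MHz window, $R_1=0.7$ and $2\ell=0.011$. They give $A(x_c)^2\approx92\%$ for narrowband light. Over a full bandwidth of 1.6 MHz, equation \eqref{etac} guarantees more than $89\%$. A uniform comb 4 MHz wide with $x=x_c$ and $\varphi=0$ falls to $54\%$ at the band edges. A retuned uniform comb with $x=0.22$ and $b=1.022B$ guarantees $86\%$, so at these parameters much of the gain comes from the choice of width. These values describe the ideal many-tooth model and are not predictions for that device.

One may also ask whether profiles that violate \eqref{comb} can do better. They cannot improve the order of \eqref{law}. Take any sequence of admissible profiles with $\ell=0$. Pass to a subsequence along which $d_T\to\bar d$ and $r(Z_T)e^{i\omega T}\to a$ weakly. Then $r(Z_T)\to r(\bar Z)$ boundedly in the half-plane, and hence weakly on the axis. By Bessel's inequality, any weak limit of $|r(Z_T)|^2$ is at least $|r(\bar Z)|^2+|a|^2$. Moreover,
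\begin{equation*}
1-|r|^2=\frac{2\sinh\kappa\sinh x}{\cosh(\kappa+x)-\cos y}\ge xe^{-D}\tanh\kappa .
\end{equation*}
Combining the two statements gives
\begin{equation}
1-|a|^2\ge|r(\bar Z)|^2+\bar d\,e^{-D}\tanh\kappa .
\end{equation}

Suppose that the left side is at most $\varepsilon$ on the band. Then \eqref{factor} again yields \eqref{small} for $\bar Z$, modulo $2\pi i$. The derivation of the upper bound \eqref{main} from this constraint used only the geometric properties of $K$ listed after \eqref{K}. It therefore applies to the disk $|Z-\kappa|\le O(\kappa\sqrt\varepsilon)$, and gives $B/W=O(\sqrt\varepsilon/\ln(1/\varepsilon))$ for every absorption profile.

\section{Conclusion and outlook}
\label{sec:conclusion}
We have found the exact trade-off between efficiency and bandwidth for a multimode AFC memory in a spectral pit inside a Fabry--Perot cavity. The optimum is reached by square teeth whose widths and positions follow a conformal map, flanked by solid absorption lines. It needs no gain or control field, and its efficiency is flat across the band. Equation \eqref{explicit} gives an elementary profile that is asymptotically optimal and can serve as a target for optical pumping.

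The result has definite limits. First, it holds in the limit of many teeth and assumes that any profile can be burned within the window. Hyperfine structure may restrict the available profiles, in which case $B_{\max}$ remains an upper bound. Second, the background is flat, the mirrors are independent of frequency, and the case $\tau>0$ without a pit is not solved here. Third, for profiles that rephase before $2T/3$ we have determined the scaling law but not the exact constant. A natural next step is to find how quickly combs with a finite number of teeth approach the limit.

\end{document}
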